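\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\bu}{\mathbf{u}}

\title{Regularity for infinite dimensional Kolmogorov equations from the first variation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Andersson, Hefter, Jentzen, and Kurniawan proved that generalized solutions of Kolmogorov equations in Hilbert spaces inherit $n$ continuous Fr\'echet derivatives from their data. They also bounded these derivatives in terms of norms of negative order, provided that the orders add up to less than $1/2$. We give a short self-contained proof of their theorem. Since derivatives are symmetric, it suffices to measure a single argument in a negative norm. The resulting estimate is a smoothness property of the first variation, and it follows from the resolvent identity. The proof needs no higher order variational equations, no sums over partitions, and no singular Gronwall inequality. One argument yields the bounds, the Lipschitz estimates, and their uniform versions for mollified equations.
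\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the spatial regularity of solutions of Kolmogorov equations associated to semilinear stochastic evolution equations (for background see, e.g., Cerrai~\cite{Cerrai} and Da Prato \& Zabczyk~\cite{DZ02}). Its purpose is to give a simpler proof of the following result, which is Theorem~1.1 in Andersson et al.~\cite{AHJK}. We write $C^k_b$ for the $k$-times continuously Fr\'echet differentiable functions whose derivatives of orders $1,\dots,k$ are bounded, $\Lip^k$ for those among them whose $k$-th derivative is Lipschitz continuous, and $\|u\|_{-\delta}=\|(\eta-A)^{-\delta}u\|$ for the negative norms associated to an operator $A$ (see Sections~\ref{sec:notation} and~\ref{sec:setting}).

\begin{theorem}\label{thm:intro}
Let $H$ and $U$ be non-trivial separable real Hilbert spaces, let $\mathbb U$ be an orthonormal basis of $U$, let $A$ generate a strongly continuous analytic semigroup on $H$, and let $T\in(0,\infty)$, $n\in\N$, $F\in C^n_b(H,H)$, $B\in C^n_b(H,HS(U,H))$. Let $k\in\{1,\dots,n\}$ and let $\delta_1,\dots,\delta_k\geq0$ satisfy $\delta=\sum_{i=1}^k\delta_i<1/2$. Then
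\begin{enumerate}[(i)]
\item there are unique maps $P_t\colon C^1_b(H,\R)\to C(H,\R)$, $t\in[0,T]$, such that for every $\varphi\in C^1_b(H,\R)$ the function $(t,x)\mapsto(P_t\varphi)(x)$ is a generalized solution of
\begin{equation}\label{eq:PDE}
\tfrac{\partial}{\partial t}(P_t\varphi)(x)
=\tfrac12\sum_{u\in\mathbb U}(P_t\varphi)''(x)(B(x)u,B(x)u)+(P_t\varphi)'(x)[Ax+F(x)]
\end{equation}
on $(0,T]\times D(A)$ with $P_0\varphi=\varphi$,
\item every $P_t$ maps $C^k_b(H,\R)$ into itself,
\item if $F$ and $B$ are of class $\Lip^k$, then every $P_t$ maps $\Lip^k(H,\R)$ into itself,
\item there is a constant $C$ such that for all $\varphi\in C^k_b(H,\R)$, $t\in(0,T]$, $x\in H$, $\bu=(u_1,\dots,u_k)\in H^k$ we have
\begin{equation}\label{eq:intro.bound}
|(P_t\varphi)^{(k)}(x)\bu|\leq C\,\|\varphi\|_{C^k_b}\,t^{-\delta}\prod_{i=1}^k\|u_i\|_{-\delta_i},
\end{equation}
and
\item if $F$ and $B$ are of class $\Lip^k$, then there is a constant $C$ such that for all $\varphi\in\Lip^k(H,\R)$, $t\in(0,T]$, $x,y\in H$, $\bu\in H^k$ we have
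\begin{equation}\label{eq:intro.lip}
\big|\big[(P_t\varphi)^{(k)}(x)-(P_t\varphi)^{(k)}(y)\big]\bu\big|
\leq C\,\|\varphi\|_{\Lip^k}\,\|x-y\|\,t^{-\delta}\prod_{i=1}^k\|u_i\|_{-\delta_i}.
\end{equation}
\end{enumerate}
\end{theorem}

As in~\cite{AHJK}, where~\cite[page~127]{DZ02} is cited for the term, the generalized solution of~\eqref{eq:PDE} is the function $(t,x)\mapsto\E[\varphi(X^x_t)]$. Here $X^x$ is the mild solution of $dX=(AX+F(X))\,dt+B(X)\,dW$, $X_0=x$, on a fixed stochastic basis. Theorem~\ref{thm:intro} is a special case of Theorem~\ref{thm:main} below. The more detailed Theorem~3.3 of~\cite{AHJK} and the uniform estimates in Corollary~4.2 of~\cite{AHJK} are recovered in Corollaries~\ref{cor:formulas} and~\ref{cor:mollified}.

The proof in~\cite{AHJK} rests on Theorem~2.1 in Andersson et al.~\cite{AJKW}, which in turn uses the theory of equations with singular initial values from~\cite{AJK}. In~\cite{AJKW} a derivative process of each order is constructed from an equation indexed by set partitions. Its singular bounds, its Lipschitz bounds, and its differentiability are then established. Further inductions in~\cite{AHJK} carry these properties over to $P_t\varphi$ and to mollified equations. Derivatives of arbitrary order with respect to the initial value are also treated, without negative norms, in Rosestolato~\cite{Rosestolato} (in the G\^ateaux sense) and in Marinelli \& Scarpa~\cite{MS}. Hefter et al.~\cite{HJK} show that the threshold $1/2$ cannot be raised for the derivative processes. Br\'ehier \& Debussche~\cite{BD} go beyond it for $P_t\varphi$ with $k\leq2$ for a class of equations with Nemytskii coefficients.

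Our proof is based on two observations. First, $(P_t\varphi)^{(k)}(x)$ is symmetric, and therefore~\eqref{eq:intro.bound} and~\eqref{eq:intro.lip} follow from the special case
\[
(\delta_1,\dots,\delta_k)=(\theta,0,\dots,0),\qquad\theta\in[0,1/2),
\]
by a dyadic decomposition (Lemma~\ref{lem:symmetric}). Second, this special case merely says that $x\mapsto t^\theta(P_t\varphi)'(x)$ has $k-1$ bounded derivatives (the last one Lipschitz continuous, in the case of~\eqref{eq:intro.lip}) as a map into the dual of $H_{-\theta}$. The first variation of $X^x$, multiplied by the weight $s^\theta$, has the form
\[
(\Id-M_\theta(x))^{-1}Z_\theta,
\]
where $Z_\theta$ is bounded on $H_{-\theta}$ and does not depend on $x$. So it is enough to know that superposition and inversion preserve smoothness (Lemmas~\ref{lem:superposition} and~\ref{lem:inverse}). The higher derivatives never have to be computed.

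The individual tools are classical. Differentiating a fixed point through its linearization is the method of~\cite[Chapter~7]{DZ02} and~\cite[Appendix~C]{Cerrai}. Differentiation with a small loss along a scale of spaces is familiar from Vanderbauwhede \& van Gils~\cite{VvG}. Polynomial time weights for rough initial values are used in~\cite{AJK,AJKW}, and exponentially weighted norms go back to Bielecki~\cite{Bielecki}. Lemma~\ref{lem:symmetric} is an elementary instance of multilinear real interpolation (cf.\ Lions \& Peetre~\cite{LP}). Our contribution is the reduction of the whole theorem to the first variation, for which we know no earlier reference. Apart from elementary analysis and stochastic integration, we use only the three textbook facts stated in Section~\ref{sec:setting}.

\subsection{Notation}\label{sec:notation}

Let $H$ be a separable real Hilbert space with norm $\|\cdot\|$ and let $V$ be a real Banach space. For $f\colon H\to V$ let $|f|_\infty$ be the supremum of $\|f\|_V$ and let $|f|_{\Lip}$ be the Lipschitz constant of $f$. The norms of $C^k_b(H,V)$ and $\Lip^k(H,V)$, $k\in\N$, are
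\[
\|f\|_{C^k_b}=\|f(0)\|_V+\sum_{j=1}^k|f^{(j)}|_\infty,
\qquad
\|f\|_{\Lip^k}=\|f\|_{C^k_b}+|f^{(k)}|_{\Lip}.
\]
They agree with those in~\cite{AHJK} because $|f^{(j-1)}|_{\Lip}=|f^{(j)}|_\infty$.

We treat two cases simultaneously. In the \emph{continuous case} $\B^0(V)$ is the space of bounded continuous maps $H\to V$ with the norm $|\cdot|_\infty$. In the \emph{Lipschitz case} it is the space of bounded Lipschitz maps $H\to V$ with the norm $|\cdot|_\infty+|\cdot|_{\Lip}$. In both cases $\B^k(V)$, $k\in\N$, consists of the bounded Fr\'echet differentiable maps $f\colon H\to V$ with $f'\in\B^{k-1}(L(H,V))$, and $\|f\|_{\B^k}=|f|_\infty+\|f'\|_{\B^{k-1}}$. The mean value inequality gives $\B^k(V)\subseteq\B^{k-1}(V)$. The condition $f'\in\B^{k-1}(L(H,V))$ means $f\in C^k_b(H,V)$ in the continuous case and $f\in\Lip^k(H,V)$ in the Lipschitz case.

For a probability measure $\mu$ we write $L^p(\mu;V)$, or $L^p(V)$, for the Bochner space and $\|\cdot\|_p$ for its norm. The phrase ``for all $p$'' means for all $p\in[1,\infty)$.

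All statements are meant quantitatively. If we conclude that a map is bounded, is Lipschitz continuous, or belongs to $\B^k(V)$, then the corresponding norm is bounded in terms of the exponents involved and of bounds for the norms in the hypotheses. In particular, such bounds never depend on the measure $\mu$. The letter $C$ denotes constants of this kind.

\subsection{Setting}\label{sec:setting}

Let $T\in(0,\infty)$, let $H$ and $U$ be separable real Hilbert spaces, and let $V$ be a real Banach space. Let $W$ be an $\Id_U$-cylindrical Wiener process on a probability space $(\Omega,\mathcal F,\P)$ with a normal filtration $(\mathcal F_t)_{t\in[0,T]}$. Let $A$ generate a strongly continuous analytic semigroup on $H$, and let $\eta\in\R$ be such that the spectrum of $A$ lies in $\{\operatorname{Re}z<\eta\}$. For $\gamma\geq0$ let $H_{-\gamma}$ be the completion of $H$ for the norm $\|u\|_{-\gamma}=\|(\eta-A)^{-\gamma}u\|$. Let $\alpha\in[0,1)$, $\beta\in[0,1/2)$, and put
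\[
\rho=\min\{1-\alpha,1/2-\beta\},\qquad E=H_{-\alpha}\times HS(U,H_{-\beta}).
\]
Theorem~\ref{thm:intro} requires only $\alpha=\beta=0$. For $t\in(0,T]$ let $\mu_t$ be the probability measure $\frac{ds}{t}\otimes\P$ on the predictable subsets of $(0,t]\times\Omega$. Constants may depend on $T,A,\eta,\alpha,\beta$, but never on $t$.

We use the following standard facts.
\begin{enumerate}[(F1)]
\item For $\gamma\geq0$ and $s\in(0,T]$ we have $\|(\eta-A)^\gamma e^{sA}\|_{L(H)}\leq Cs^{-\gamma}$, and hence $\|e^{sA}\|_{L(H_{-\gamma},H)}\leq Cs^{-\gamma}$ (see~\cite[Chapter~2, Theorem~6.13]{Pazy}).
\item For $p\geq2$ and predictable $HS(U,H)$-valued $\Psi$ we have $\E\|\int_0^r\Psi_s\,dW_s\|^p\leq C\,\E(\int_0^r\|\Psi_s\|_{HS}^2\,ds)^{p/2}$ (see~\cite[Lemma~7.2]{DZ92}).
\item An adapted and stochastically continuous $H$-valued process has a predictable modification (see~\cite[Proposition~3.6]{DZ92}).
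\end{enumerate}

\section{Some auxiliary results on smooth maps and symmetric forms}\label{sec:aux}

In this section $\mu$ is an arbitrary probability measure. All maps of $x$ are defined on $H$, and a prime denotes the Fr\'echet derivative with respect to $x$.

\begin{lemma}[Products]\label{lem:product}
Let $k\in\N_0$, let $b\colon V_1\times\dots\times V_m\to V$ be a bounded multilinear map between Banach spaces, and let $f_i\in\B^k(V_i)$ for $i=1,\dots,m$. Then $b(f_1,\dots,f_m)\in\B^k(V)$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. For $k\geq1$ the derivative is the sum over $i$ of the operators $h\mapsto b(f_1,\dots,f_i'h,\dots,f_m)$. Each of them is a bounded multilinear function of $(f_1,\dots,f_i',\dots,f_m)$, so induction applies.
\end{proof}

\begin{lemma}[Superposition]\label{lem:superposition}
Let $x\mapsto X(x)$ be a Lipschitz map from $H$ to $L^p(\mu;H)$ for all $p$. Then
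\begin{enumerate}[(i)]
\item for $g\in C^1_b(H,V)$, $x\in H$, and all $p$ we have, as $y\to x$,
\[
\big\|g(X(y))-g(X(x))-g'(X(x))(X(y)-X(x))\big\|_p=o(\|y-x\|),
\]
so that $(g(X))'=g'(X)X'$ in $L^p(V)$ whenever $X$ is differentiable in $L^p(H)$, and
\item if $g\in\B^k(V)$, and if either $k=0$ or $X'\in\B^{k-1}(L(H,L^p(H)))$ for all $p$, then $g(X)\in\B^k(L^p(V))$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuous functions of $X(x)$ are strongly measurable because $H$ is separable. Put
\[
\omega(v,w)=\frac{\|g(w)-g(v)-g'(v)(w-v)\|_V}{\|w-v\|},\qquad\omega(v,v)=0.
\]
This function is bounded and tends to $0$ as $w\to v$. As $y\to x$ we have $X(y)\to X(x)$ in measure. Dominated convergence along almost everywhere convergent subsequences thus gives $\|\omega(X(x),X(y))\|_{2p}\to0$. The norm in item~(i) is at most this quantity times $\|X(y)-X(x)\|_{2p}\leq C\|y-x\|$, which proves item~(i).

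We prove item~(ii) by induction on $k$, for all $V$ at once. For $k=0$ it follows from dominated convergence in the continuous case and is immediate in the Lipschitz case. For $k\geq1$ the induction hypothesis gives $g'(X)\in\B^{k-1}(L^{2p}(L(H,V)))$. By H\"older's inequality the pointwise product is a bounded bilinear map
\[
L^{2p}(L(H,V))\times L(H,L^{2p}(H))\to L(H,L^p(V)).
\]
Item~(i) and Lemma~\ref{lem:product} now show that $(g(X))'=g'(X)X'$ is of class $\B^{k-1}$.
\end{proof}

\begin{lemma}[Inversion]\label{lem:inverse}
Let $p_0\in[1,\infty)$, write $L^p=L^p(\mu;H)$, and let $M(x)$, $x\in H$, be linear operators on $L^{p_0}$. Assume for every $p\in[p_0,\infty)$ that $\Id-M(x)$ maps $L^p$ bijectively onto itself, with an inverse $R(x)$ that is bounded on $L^p$ uniformly in $x$. If $k\in\N_0$ and $M\in\B^k(L(L^q,L^p))$ whenever $p_0\leq p<q<\infty$, then $R$ has the same property.
\end{lemma}

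\begin{proof}
Choose $p<p_1<p_2<q$ and read the right-hand side of the resolvent identity
\begin{equation}\label{eq:resolvent}
R(y)-R(x)=R(y)\,[M(y)-M(x)]\,R(x)
\end{equation}
as a composition $L^q\to L^{p_2}\to L^{p_1}\to L^p$. The outer factors are uniformly bounded, which proves the case $k=0$. Let $k\geq1$. By induction, $R$ is of class $\B^{k-1}$ with values in $L(L^q,L^{p_2})$ and in $L(L^{p_1},L^p)$. In particular $R(y)\to R(x)$ in the latter space as $y\to x$. Hence~\eqref{eq:resolvent} shows that $R$ is differentiable in $L(L^q,L^p)$, with
\[
R'(x)h=R(x)\,[M'(x)h]\,R(x).
\]
So $R'$ is a bounded trilinear function of $(R,M',R)$, and it is of class $\B^{k-1}$ by Lemma~\ref{lem:product}.
\end{proof}

\begin{lemma}[One rough argument suffices]\label{lem:symmetric}
Assume the setting in Section~\ref{sec:setting}. Let $t\in(0,T]$, let $\delta_1,\dots,\delta_k\geq0$ and $\theta$ satisfy $\delta=\sum_i\delta_i<\theta<1$, and let $N\colon H^k\to V$ be a symmetric $k$-linear map such that
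\begin{equation}\label{eq:one}
\|N\bu\|_V\leq t^{-\sigma}\|u_1\|_{-\sigma}\prod_{i=2}^k\|u_i\|
\qquad\text{for }\sigma\in\{0,\theta\},\ \bu\in H^k.
\end{equation}
Then $\|N\bu\|_V\leq Ct^{-\delta}\prod_{i=1}^k\|u_i\|_{-\delta_i}$ for all $\bu\in H^k$, with $C$ independent of $N$ and $t$.
\end{lemma}

\begin{proof}
Put $\tau_m=2^{-m}t$, $\Delta_0=e^{tA}$, and
\[
\Delta_m=e^{\tau_mA}-e^{2\tau_mA}=-\int_{\tau_m}^{2\tau_m}Ae^{sA}\,ds\qquad(m\geq1).
\]
The series $\sum_m\Delta_mu$ telescopes and converges to $u$ in $H$. By (F1) and the boundedness of $A(\eta-A)^{-1}$ we have $\|Ae^{sA}u\|_{-\sigma}\leq Cs^{\sigma-\delta_i-1}\|u\|_{-\delta_i}$ for $\sigma\in\{0,\theta\}$. This and (F1) give
\[
\|\Delta_mu\|\leq C\tau_m^{-\delta_i}\|u\|_{-\delta_i}\quad(m\geq0),
\qquad
\|\Delta_mu\|_{-\theta}\leq C\tau_m^{\theta-\delta_i}\|u\|_{-\delta_i}\quad(m\geq1).
\]
Consider $(m_1,\dots,m_k)\in\N_0^k$ with maximum $m$. If $m=0$, apply~\eqref{eq:one} with $\sigma=0$. Otherwise use the symmetry of $N$ to move an argument with $m_i=m$ to the first place, and apply~\eqref{eq:one} with $\sigma=\theta$. Since $\tau_{m_j}\geq\tau_m$ for all $j$, we obtain either way
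\[
\|N(\Delta_{m_1}u_1,\dots,\Delta_{m_k}u_k)\|_V
\leq C\,t^{-\theta}\tau_m^{\theta-\delta}\prod_{i=1}^k\|u_i\|_{-\delta_i}
=C\,2^{-(\theta-\delta)m}\,t^{-\delta}\prod_{i=1}^k\|u_i\|_{-\delta_i}.
\]
As $N$ is continuous on $H^k$, summation over $(m_1,\dots,m_k)$ gives the claim, because $\sum_m(m+1)^k2^{-(\theta-\delta)m}<\infty$.
\end{proof}

\section{Regularity of the transition semigroup}\label{sec:main}

The next lemma contains the only stochastic estimate of the proof. It is also the source of the threshold $1/2$.

\begin{lemma}[Weighted convolutions]\label{lem:convolution}
Assume the setting in Section~\ref{sec:setting}, let $t\in(0,T]$, $\theta\in[0,1/2)$, and let $p\in(2,\infty)$ satisfy $1/p<\min\{\rho,1/2-\theta\}$. For $f=(f^1,f^2)\in L^p(\mu_t;E)$ and $r\in[0,t]$ put
\[
(K_\theta f)_r=\int_0^r(r/s)^\theta e^{(r-s)A}f^1_s\,ds+\int_0^r(r/s)^\theta e^{(r-s)A}f^2_s\,dW_s.
\]
Then
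\begin{enumerate}[(i)]
\item the process $K_\theta f$ has a predictable modification and satisfies
\begin{equation}\label{eq:convolution}
\E\|(K_\theta f)_r\|^p\leq C\,t^{\rho p}\,\frac1t\int_0^r\E\|f_s\|_E^p\,ds,\qquad r\in[0,t],
\end{equation}
so that $f\mapsto K_\theta f\in L^p(\mu_t;H)$ and $f\mapsto t^{-\rho}(K_\theta f)_t\in L^p(\P;H)$ are bounded linear maps, and
\item if $\ell>0$ and $\Gamma\colon L^p(\mu_t;H)\to L^p(\mu_t;E)$ satisfies $\|\Gamma Y-\Gamma\tilde Y\|_E\leq\ell\|Y-\tilde Y\|$ $\mu_t$-almost everywhere for all $Y,\tilde Y$, then $\Id-K_\theta\Gamma$ is a bijection of $L^p(\mu_t;H)$, and its inverse has a Lipschitz constant that depends on $\Gamma$ only through $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), the operators in the two integrals have norms at most $C(r/s)^\theta(r-s)^{-\alpha}$ and $C(r/s)^\theta(r-s)^{-\beta}$. Put $1/a=1-1/p$ and $1/b=1/2-1/p$. The assumption on $p$ ensures that $\theta,\alpha<1/a$ and $\theta,\beta<1/b$. By scaling, the first kernel therefore has $L^a(0,r)$-norm $Cr^{1-\alpha-1/p}$, and the second has $L^b(0,r)$-norm $Cr^{1/2-\beta-1/p}$. Both norms are at most $Ct^{\rho-1/p}$. Hence (F2) and H\"older's inequality in $s$ yield~\eqref{eq:convolution}.

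If $f$ is bounded with values in $H\times HS(U,H)$, then $K_\theta f$ is mean square continuous by dominated convergence. Such $f$ are dense, so by~\eqref{eq:convolution} the same holds for every $f$. Now (F3) completes the proof of item~(i).

For item~(ii) we use the equivalent norms $\|Y\|_*^p=\frac1t\int_0^te^{-\lambda r/t}\,\E\|Y_r\|^p\,dr$, $\lambda>0$. Let $c=CT^{\rho p}$ with $C$ from~\eqref{eq:convolution}. Fubini's theorem gives $\|K_\theta f\|_*^p\leq(c/\lambda)\|f\|_*^p$. For $\lambda=c(2\ell)^p$ the map $K_\theta\Gamma$ is thus a $\frac12$-contraction. By Banach's fixed point theorem $\Id-K_\theta\Gamma$ is bijective, and its inverse has Lipschitz constant at most $2e^{\lambda/p}$ for $\|\cdot\|_p$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume the setting in Section~\ref{sec:setting}, let $k\in\N$, $G=(F,B)\in C^k_b(H,E)$, $\varphi\in C^k_b(H,V)$, $p\in[1,\infty)$, and let $\delta_1,\dots,\delta_k\geq0$ satisfy $\delta=\sum_i\delta_i<1/2$. Then
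\begin{enumerate}[(i)]
\item for every $x\in H$ there is, up to modifications, exactly one predictable $H$-valued process $X^x$ with $\sup_{r\in[0,T]}\E\|X^x_r\|^q<\infty$ for all $q$ such that for every $r\in[0,T]$, almost surely,
\begin{equation}\label{eq:mild}
X^x_r=e^{rA}x+\int_0^re^{(r-s)A}F(X^x_s)\,ds+\int_0^re^{(r-s)A}B(X^x_s)\,dW_s,
\end{equation}
\item for every $t\in[0,T]$ the maps $\Phi_t(x)=X^x_t-e^{tA}x$ and $(P_t\varphi)(x)=\E[\varphi(X^x_t)]$ belong to $C^k_b(H,L^p(\P;H))$ and $C^k_b(H,V)$, respectively,
\item for all $t\in(0,T]$, $x\in H$, $\bu\in H^k$ we have
\begin{align}
\|\Phi_t^{(k)}(x)\bu\|_p&\leq C\,t^{\rho-\delta}\textstyle\prod_i\|u_i\|_{-\delta_i},\label{eq:bound.X}\\
\|(P_t\varphi)^{(k)}(x)\bu\|_V&\leq C\,\|\varphi\|_{C^k_b}\,t^{-\delta}\textstyle\prod_i\|u_i\|_{-\delta_i},\label{eq:bound.P}
\end{align}
and
\item if $G$ and $\varphi$ are of class $\Lip^k$, then so is every $P_t\varphi$, and for all $t\in(0,T]$, $x,y\in H$, $\bu\in H^k$ we have
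\begin{align}
\big\|[\Phi_t^{(k)}(x)-\Phi_t^{(k)}(y)]\bu\big\|_p&\leq C\,\|x-y\|\,t^{\rho-\delta}\textstyle\prod_i\|u_i\|_{-\delta_i},\label{eq:lip.X}\\
\big\|[(P_t\varphi)^{(k)}(x)-(P_t\varphi)^{(k)}(y)]\bu\big\|_V&\leq C\,\|\varphi\|_{\Lip^k}\|x-y\|\,t^{-\delta}\textstyle\prod_i\|u_i\|_{-\delta_i}.\label{eq:lip.P}
\end{align}
\end{enumerate}
The constants do not depend on $\varphi$. They depend on $G$ only through an upper bound for $\|G\|_{C^k_b}$ in item~(iii) and for $\|G\|_{\Lip^k}$ in item~(iv).
\end{theorem}

\begin{proof}
We work in the continuous case for items~(i)--(iii) and in the Lipschitz case for item~(iv). Thus $G'$ and $\varphi'$ are of class $\B^{k-1}$, and by linearity we may assume that $\|\varphi'\|_{\B^{k-1}}\leq1$. The assertions for $t=0$ are trivial, so we fix $t\in(0,T]$. Unless $\P$ is indicated, $L^p$-spaces refer to $\mu_t$. Since these spaces decrease as $p$ grows, it suffices to consider $p$ so large that Lemma~\ref{lem:convolution} applies. For $\theta\in[0,1/2)$ put $(Z_\theta u)_s=s^\theta e^{sA}u$. By (F1), the operator $Z_\theta\colon H_{-\theta}\to L^p(H)$ is bounded for all $p$.

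\smallskip
\emph{Step 1: The solution.}
Lemma~\ref{lem:convolution}(ii) with $\Gamma Y=G(Y)$ shows that the equation
\begin{equation}\label{eq:fixed}
X(x)=Z_0x+K_0\,G(X(x))
\end{equation}
has a unique solution in $L^p(H)$, and that this solution is Lipschitz continuous in $x$. By uniqueness it does not depend on $p$. For $t=T$ the right-hand side of~\eqref{eq:fixed} defines a predictable process $X^x$ at every time $r$. It satisfies~\eqref{eq:mild}, and it has bounded moments by~\eqref{eq:convolution}. Any process as in item~(i) solves~\eqref{eq:fixed}. It therefore equals $X^x$ $\mu_T$-almost everywhere, and then almost surely at every time by~\eqref{eq:mild}. This proves item~(i). For general $t$ the solution $X(x)$ is the restriction of $X^x$ to $(0,t]$.

\smallskip
\emph{Step 2: The first variation.}
Put $M_\theta(x)Y=K_\theta(G'(X(x))Y)$. By Lemma~\ref{lem:convolution}(ii), the inverse $R_\theta(x)=(\Id-M_\theta(x))^{-1}$ exists on $L^p(H)$ and is bounded uniformly in $x$. Equation~\eqref{eq:fixed} and Lemma~\ref{lem:superposition}(i) give
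\[
(\Id-M_0(x))(X(y)-X(x))=Z_0(y-x)+o(\|y-x\|)\qquad\text{in }L^p(H).
\]
Hence $X$ is differentiable and $X'(x)=R_0(x)Z_0$. Let $w$ be the weight $w_s=s^\theta$. Then $wK_0f=K_\theta(wf)$. Multiplying the equation $X'(x)u=Z_0u+M_0(x)X'(x)u$ by $w$ therefore gives
\begin{equation}\label{eq:variation}
w\,X'(x)u=R_\theta(x)Z_\theta u,\qquad u\in H.
\end{equation}

\smallskip
\emph{Step 3: Bootstrap.}
We show by induction on $j\in\{0,\dots,k-1\}$ that, for all $p$ and all $\theta\in[0,1/2)$,
\begin{equation}\label{eq:bootstrap}
G'(X)\in\B^j\big(L^p(L(H,E))\big),\qquad R_\theta Z_\theta\in\B^j\big(L(H_{-\theta},L^p(H))\big).
\end{equation}
The first assertion follows from Lemma~\ref{lem:superposition}(ii), because $G'$ is of class $\B^j$ and, if $j\geq1$, $X'=R_0Z_0$ is of class $\B^{j-1}$ by the induction hypothesis. Let $p<q$ and $1/\nu=1/p-1/q$. By H\"older's inequality and Lemma~\ref{lem:convolution}(i), the operator $M_\theta(x)\in L(L^q(H),L^p(H))$ is a bounded linear function of $G'(X(x))\in L^\nu(L(H,E))$. So $M_\theta$ is of class $\B^j$ with values in $L(L^q(H),L^p(H))$. By Lemma~\ref{lem:inverse} so is $R_\theta$. Composition with $Z_\theta\in L(H_{-\theta},L^q(H))$ gives the second assertion.

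\smallskip
\emph{Step 4: Evaluation at time $t$.}
We have $\Phi_t(x)=(K_0G(X(x)))_t$. Lemmas~\ref{lem:superposition}(i) and~\ref{lem:convolution}(i) show that $\Phi_t$ is differentiable in $L^p(\P;H)$, and~\eqref{eq:variation} gives
\[
t^\theta\,\Phi_t'(x)u=\big(K_\theta\big[G'(X(x))\,R_\theta(x)Z_\theta u\big]\big)_t.
\]
By H\"older's inequality and Lemma~\ref{lem:convolution}(i), $t^{\theta-\rho}\Phi_t'$ is thus a bounded bilinear function of the two maps in~\eqref{eq:bootstrap}, taken with exponent $2p$. Lemma~\ref{lem:product} yields
\begin{equation}\label{eq:Phi}
t^{\theta-\rho}\,\Phi_t'\in\B^{k-1}\big(L(H_{-\theta},L^p(\P;H))\big).
\end{equation}
Write $X_t$ for the map $x\mapsto X^x_t$. By (F1), $t^\theta X_t'=t^\theta e^{tA}+t^\theta\Phi_t'$ belongs to the same space. The case $\theta=0$ allows us to apply Lemma~\ref{lem:superposition} to $X_t$, with $\mu=\P$. We obtain $(P_t\varphi)'=\E[\varphi'(X_t)X_t']$ and $\varphi'(X_t)\in\B^{k-1}(L^2(\P;L(H,V)))$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:product} now give
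\begin{equation}\label{eq:P}
t^\theta\,(P_t\varphi)'\in\B^{k-1}\big(L(H_{-\theta},V)\big).
\end{equation}
For $\theta=0$, \eqref{eq:Phi} and~\eqref{eq:P} prove item~(ii) and the first assertion of item~(iv).

\smallskip
\emph{Step 5: Symmetry.}
Let $f$ be either $t^{-\rho}\Phi_t$ or $P_t\varphi$, and fix $\theta\in(\delta,1/2)$. The norms in~\eqref{eq:Phi} and~\eqref{eq:P} are bounded independently of $t$ and $\varphi$. Using these statements with exponents $0$ and $\theta$, we see that the symmetric form $N=f^{(k)}(x)$ satisfies~\eqref{eq:one} up to a constant factor. In the Lipschitz case so does $N=(f^{(k)}(x)-f^{(k)}(y))/\|x-y\|$ for $x\neq y$. Lemma~\ref{lem:symmetric} gives \eqref{eq:bound.X}--\eqref{eq:lip.P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Apply Theorem~\ref{thm:main} with $\alpha=\beta=0$ and $V=\R$. Its items~(i) and~(ii) with $k=1$ show that the generalized solution is well defined, unique, and continuous in $x$. The remaining assertions are contained in its items~(ii)--(iv).
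\end{proof}

Formulas for the higher derivatives played no role above, but they can now be read off. Let $\Pi_I$ be the set of partitions of a non-empty set $I\subseteq\{1,\dots,k\}$, put $\Pi=\Pi_{\{1,\dots,k\}}$, and put $\delta_I=\sum_{i\in I}\delta_i$. For $\bu\in H^k$ let $X^{x,I}_r$ be the derivative of order $\#I$ of $x\mapsto X^x_r$ in the directions $(u_i)_{i\in I}$. For a function $g$ of class $C^k_b$ on $H$ put
\[
D^{x,I}_rg=\sum_{\pi\in\Pi_I}g^{(\#\pi)}(X^x_r)\big((X^{x,J}_r)_{J\in\pi}\big).
\]
Let $a_I(p)$, $b_I(p)$, $b(p)\in[0,\infty]$ be the least constants such that for all $t\in(0,T]$, $x,y\in H$, $\bu\in H^k$ we have
\begin{align*}
\|X^{x,I}_t\|_p&\leq a_I(p)\,t^{\rho\mathbf 1_{\{\#I\geq2\}}-\delta_I}\textstyle\prod_{i\in I}\|u_i\|_{-\delta_i},\\
\|X^{x,I}_t-X^{y,I}_t\|_p&\leq b_I(p)\,\|x-y\|\,t^{\rho-\delta_I}\textstyle\prod_{i\in I}\|u_i\|_{-\delta_i},\\
\|X^x_t-X^y_t\|_p&\leq b(p)\,\|x-y\|.
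\end{align*}

\begin{corollary}\label{cor:formulas}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{enumerate}[(i)]
\item the processes $X^{x,I}$ have predictable modifications with bounded moments of all orders, and up to modifications they are the only such processes which solve
\begin{equation}\label{eq:higher}
X^{x,I}_r=\mathbf 1_{\{\#I=1\}}\,e^{rA}u_{\min I}+(K_0D^{x,I}G)_r,\qquad r\in[0,T],
\end{equation}
\item we have $(P_t\varphi)^{(k)}(x)\bu=\E[D^{x,\{1,\dots,k\}}_t\varphi]$, and every summand is integrable,
\item the constants $a_I(p)$ and $b(p)$ are finite, and so is $b_I(p)$ if $G$ is of class $\Lip^k$, and
\item in~\eqref{eq:bound.P} one may take $C=(T\vee1)^{\lfloor k/2\rfloor\rho}\sum_{\pi\in\Pi}\prod_{I\in\pi}a_I(\#\pi)$, and in~\eqref{eq:lip.P} one may take
\[
C=(T\vee1)^{\lceil k/2\rceil\rho}\sum_{\pi\in\Pi}\Big[b(\#\pi+1)\prod_{I\in\pi}a_I(\#\pi+1)+\sum_{I\in\pi}b_I(\#\pi)\prod_{J\in\pi\setminus\{I\}}a_J(\#\pi)\Big].
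\]
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:superposition}(i) gives $(g^{(j)}(X))'=g^{(j+1)}(X)X'$ for $j<k$ in every $L^p$, both over $\mu_T$ and at a fixed time over $\P$. Pointwise products are bounded multilinear maps between suitable $L^p$-spaces. Repeated use of the product rule thus shows that the derivatives of $g(X)$ are given by Fa\`a di Bruno's expression $D^{x,I}g$: a new direction either forms a new block or joins an existing one. For $g=\varphi$ this proves item~(ii).

For $g=G$ we differentiate~\eqref{eq:fixed} with $t=T$. By Lemma~\ref{lem:convolution}(i), the result is a predictable process with bounded moments. It represents the derivative of $X$ in $L^p(\mu_T;H)$ and, for every $r$, that of $X_r$ in $L^p(\P;H)$. This gives~\eqref{eq:higher}. If two solutions agree for the proper subsets of $I$, then their difference for $I$ satisfies $Y=M_0(x)Y$. It therefore vanishes $\mu_T$-almost everywhere, and then almost surely at every time. Induction on $\#I$ proves item~(i).

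Item~(iii) follows from (F1), \eqref{eq:bound.X}, and~\eqref{eq:lip.X}, applied at the orders $1,\dots,k$. For item~(iv) apply H\"older's inequality to each summand in item~(ii). In the case of~\eqref{eq:lip.P}, first change $x$ to $y$ in one factor at a time. The powers of $T\vee1$ arise because a partition in $\Pi$ has at most $\lfloor k/2\rfloor$ blocks with two or more elements, and at most $\lceil k/2\rceil-1$ such blocks other than a given block.
\end{proof}

Coefficients in $C^n_b(H,H\times HS(U,H))$ belong to $C^n_b(H,E)$ for every admissible $\alpha$ and $\beta$, and moments of order $p<1$ are controlled by Jensen's inequality. Hence Theorem~\ref{thm:main} and Corollary~\ref{cor:formulas} contain all ten items of Theorem~3.3 in~\cite{AHJK}.

\section{Uniform regularity for mollified equations}

The following result contains Corollary~4.2 in~\cite{AHJK}.

\begin{corollary}\label{cor:mollified}
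Under the hypotheses of Theorem~\ref{thm:main}, let $G_\varepsilon=(e^{\varepsilon A}F,e^{\varepsilon A}B)$ for $\varepsilon\in[0,T]$. Then items~(i)--(iii) of Theorem~\ref{thm:main} hold with $G_\varepsilon$ in place of $G$, with constants independent of $\varepsilon$. If $G$ and $\varphi$ are of class $\Lip^k$, then the same is true of item~(iv).
\end{corollary}

\begin{proof}
The operator $e^{\varepsilon A}$ commutes with the powers of $\eta-A$. Its norms on $H_{-\alpha}$ and $H_{-\beta}$ are therefore at most $\chi=\sup_{s\in[0,T]}\|e^{sA}\|_{L(H)}$. Hence $\|G_\varepsilon\|_{C^k_b}\leq\chi\|G\|_{C^k_b}$ and $\|G_\varepsilon\|_{\Lip^k}\leq\chi\|G\|_{\Lip^k}$. The constants in Theorem~\ref{thm:main} depend on the coefficients only through such bounds.
\end{proof}

\end{document}
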